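\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\mumax}{\widehat{\mu}_{\max}}
\newcommand{\hdeg}{\operatorname{\widehat{deg}}}
\newcommand{\ov}{\overline}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}

\title[A second-moment proof of tensor semistability]
{A second-moment proof of tensor semistability over an adelic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

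\subjclass[2020]{14G40, 14L24, 11H06}
\keywords{Adelic curves, Harder--Narasimhan flag, Bost conjecture, moment map}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Yuan that the maximal slope
is additive under tensor products of Hermitian adelic vector bundles, on every
proper adelic curve with a countable field of characteristic zero. For number
fields this is Bost's conjecture. The central step is a second-moment estimate.
The Harder--Narasimhan slopes of $E^{\otimes d}\otimes F^{\otimes d}$ have
variance $O(d)$, while a subspace $V\subseteq E\otimes F$ can be inserted into
this product in $d^2$ ways. The Cauchy--Schwarz inequality then bounds the
excess slope of $V$ by a constant times the norm of its moment map, which
settles the case of geometrically semistable subspaces. The other subspaces are
treated by adjoining one trivially valued place and applying the intermediate
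value theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensor products on an algebraic curve}
The \emph{slope} of a nonzero vector bundle on a smooth projective curve is its
degree divided by its rank, and the bundle is \emph{semistable} when no
subbundle has a larger slope. In characteristic zero, semistability is
preserved by tensor products. This was first deduced from the theorem of
Narasimhan and Seshadri \cite{ns}. Ramanan and Ramanathan \cite{rr} later gave
a proof by geometric invariant theory. It treats a subbundle of $E\otimes F$ in
two different ways, according to whether its generic fibre is semistable for
the action of $\SL(E)\times\SL(F)$.

\subsection{The arithmetic case: Bost's conjecture}
Stuhler \cite{stuhler} and Grayson \cite{grayson} carried slopes and
Harder--Narasimhan flags over to Euclidean lattices and to Hermitian vector
bundles over rings of integers. In a lecture at Oberwolfach in 1997, Bost
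proposed the following statement (cf.\ \cite[Problems 1.3--1.5]{bc}).

\begin{conjecture}\label{conj:bost}
Over the ring of integers of a number field, a tensor product of two semistable
Hermitian vector bundles is semistable.
\end{conjecture}

Equivalently, the largest slope $\mumax$ of a subbundle should be additive
under tensor products. Chen \cite{chen} proved additivity up to the error
$\ln(\rk E)+\ln(\rk F)$. Andr\'e \cite{andre} halved this error. Bost and Chen
\cite[Theorems A and B]{bc} reduced it to
$\frac12\min\{\ln(\rk E),\ln(\rk F)\}$ and proved the conjecture when
$\rk E\cdot\rk F\le9$.

\subsection{Adelic curves and the known proofs}
The adelic curves of Chen and Moriwaki \cite{cm} put number fields, function
fields and multifiltered vector spaces in one framework. In characteristic
zero, \cite[Corollary 5.6.2]{cm} gives a tensor product inequality with an
error proportional to the measure of the set of Archimedean places.

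Chen and Yuan \cite{cy} removed this error, and thereby proved
Conjecture~\ref{conj:bost}. They estimate the covolumes of rectangular Specht
lattices by means of Young's seminormal form and the distribution of prefixes
of random tableaux. Invariant polynomials turn this estimate into a slope
inequality for geometrically semistable subspaces. A first variation around an
optimal destabilizing filtration then gives the general case.

For Euclidean lattices, a shorter argument appears in
\cite[Appendix A.2]{pke}, and this is the work closest to ours. It starts from
an extremal pair of semistable lattices and passes to a high tensor power, in
which the directions of atypical slope have exponentially small relative
dimension. It then limits their overlap with the tensor power of a subspace,
using both the optimality of the two metrics and the permutations of the copies
of one factor. On a general adelic curve there need not be any Archimedean
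metric to optimize.

\subsection{The main statement}
We give a new proof of the theorem of Chen and Yuan \cite[Theorem 1.2]{cy} in
its full generality. The terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $S$ be a proper adelic curve whose field $K$ is countable and of
characteristic zero. Any two nonzero Hermitian adelic vector bundles $\ov E$
and $\ov F$ on $S$ satisfy
\begin{equation}\label{eq:main}
\mumax(\ov E\otimes\ov F)=\mumax(\ov E)+\mumax(\ov F).
\end{equation}
In particular, the tensor product is semistable when both factors are. Both
assertions extend to any finite number $N\ge1$ of nonzero factors.
\end{theorem}

The proof rests on one inequality. Embed $K$ in $\CC$ and choose any Hermitian
inner products on $E_\CC$ and $F_\CC$, unrelated to the adelic norms.
Proposition~\ref{prop:moment} states that every nonzero subspace
$V\subseteq E\otimes F$ satisfies
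\begin{equation}\label{eq:intro-moment}
\hmu(\ov V)\le\hmu(\ov E)+\hmu(\ov F)+c\,m(V).
\end{equation}
Here $m(V)$ measures how far the two partial traces of the orthogonal
projection onto $V_\CC$ are from being scalar, and $c$ does not depend on the
inner products.

To see the mechanism, suppose that $m(V)=0$. Placing $V$ in one $E$-factor and
one $F$-factor of $E^{\otimes d}\otimes F^{\otimes d}$ gives $d^2$ subspaces,
and the traceless parts of their projections are pairwise orthogonal. If the
slope of $V$ exceeded $\hmu(\ov E)+\hmu(\ov F)$, each of these subspaces would
contribute a fixed amount to the variance of the Harder--Narasimhan slopes.
But that variance is only $O(d)$. Unlike the overlap argument of \cite{pke},
this needs no exponential estimate, no tensor power of $V$, and no
permutation-invariant subspace. It replaces all the work on Specht lattices and
invariant polynomials in \cite{cy}.

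Section~\ref{sec:variance} proves the variance bound.
Section~\ref{sec:moment} proves \eqref{eq:intro-moment} and removes its last
term when $V$ is geometrically semistable. For any other $V$,
Section~\ref{sec:general} uses a destabilizing one-parameter subgroup to define
norms at an additional place. We scale its weights until one factor stops being
semistable, and induction on the ranks then applies. The subgroup need not be
optimal.

We quote only the basic properties of norms, degrees and Harder--Narasimhan
flags from \cite[Chapters 1 and 4]{cm}, and the Hilbert--Mumford criterion over
a perfect field \cite{kempf}. No earlier bound for the maximal slope of a
tensor product is used.

\subsection{Origins of the ingredients}
The division into two cases comes from \cite{rr}, and is also the plan of
\cite{chen,bc,cm,cy}. We share with \cite{pke} the use of scalar partial traces
together with the concentration of slopes in tensor powers. Laws of large
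numbers for filtrations appear in Faltings--W\"ustholz \cite{fw}, and auxiliary
Hermitian metrics in Totaro's proof \cite{totaro} of the tensor product theorem
for multifiltered spaces. The minimal-vector argument in
Theorem~\ref{thm:geometric} is due to Kempf and Ness \cite{kn}. Formula
\eqref{eq:hoeffding} is an operator version of Hoeffding's computation of the
variance of a $U$-statistic \cite{hoeffding}. Induction through the boundary of
the semistable locus is familiar for lattices, for instance from \cite{rsd},
and the description of filtrations as norms over a trivially valued field is
taken from \cite{cm}.

\subsection{Use of AI}
The arguments and the text of this paper were produced by an AI system. Unlike
those of \cite{cy}, the proofs have not been checked in a proof assistant.

\section{Preliminaries on adelic bundles and slopes}\label{sec:prelim}

\subsection{Adelic curves and Hermitian bundles}
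Throughout, $K$ is a countable field of characteristic zero. An \emph{adelic
curve} $S$ with field $K$ consists of a measure space $(\Omega,\mathcal A,\nu)$
and a family $(|\cdot|_\omega)_{\omega\in\Omega}$ of absolute values on $K$,
such that $\omega\mapsto\ln|a|_\omega$ is measurable and integrable for every
$a\in K^\times$. It is \emph{proper} if all these integrals vanish. Repetitions
and the trivial absolute value are allowed. We write $K_\omega$ for the
completion at $\omega$. At an Archimedean place, it is $\mathbb R$ or $\CC$
with the usual absolute value.

A \emph{Hermitian adelic vector bundle} $\ov E$, or simply a \emph{bundle}, is
a finite-dimensional $K$-vector space $E$ with a norm $\|\cdot\|_\omega$ on
each $E_\omega:=E\otimes_KK_\omega$, subject to two conditions.
\begin{enumerate}
\item The norm comes from an inner product if $\omega$ is Archimedean, and is
ultrametric otherwise.
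\item For all nonzero $x\in E$ and $\xi\in E^\vee$, the functions
$\omega\mapsto\ln\|x\|_\omega$ and $\omega\mapsto\ln\|\xi\|_{\omega,*}$ are
measurable and are bounded above almost everywhere by integrable functions.
Here $\|\cdot\|_{\omega,*}$ is the dual norm.
\end{enumerate}

\subsection{Subquotients and tensor products}
Subspaces carry the restricted norms, and quotients the quotient norms. At an
Archimedean place, $E\otimes F$ carries the tensor product inner product, and
the wedge product of an orthonormal basis has norm one in $\det E$. At the
other places, for $z\in E_\omega\otimes F_\omega$ and $\eta\in\det E_\omega$,
one sets
\[
\|z\|_\omega:=\sup_{\xi\ne0,\ \zeta\ne0}
\frac{|(\xi\otimes\zeta)(z)|_\omega}{\|\xi\|_{\omega,*}\|\zeta\|_{\omega,*}},
\qquad
\|\eta\|_\omega:=\inf_{x_1\wedge\dots\wedge x_r=\eta}\
\prod_{i=1}^r\|x_i\|_\omega,
\]
where $\xi\in E_\omega^\vee$, $\zeta\in F_\omega^\vee$ and $r=\dim E$. All
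these constructions produce bundles (cf.\ \cite[Proposition 4.1.32]{cm}). We
recall a standard property of the tensor norms.

\begin{lemma}\label{lem:exact}
Reordering or rebracketing a tensor product of bundles is an isometry. For a
subspace $E'\subseteq E$, the norms that $\ov E\otimes\ov F$ induces on the
subspace $E'\otimes F$ and on the quotient $(E/E')\otimes F$ are their tensor
product norms.
\end{lemma}

\begin{proof}
At an Archimedean place, use orthonormal bases. At another place, let
$\alpha\in(0,1)$. The space $F_\omega$ has a basis $(f_j)$ with
$\|\sum_j\lambda_jf_j\|\ge\alpha\max_j|\lambda_j|\,\|f_j\|$ for all scalars
$\lambda_j$, and the norm of $E_\omega$ equals its double dual (cf.\
\cite[Section 1.2]{cm}). For $x_j\in E_\omega$, it follows that
\begin{equation}\label{eq:alpha}
\alpha\max_j\|x_j\|\,\|f_j\|\le\Bigl\|\sum_jx_j\otimes f_j\Bigr\|
\le\max_j\|x_j\|\,\|f_j\|,
\end{equation}
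the lower bound being obtained by taking for $\zeta$ a coordinate form. The
norm on the right commutes with passage to subspaces and quotients of $E$.
Moreover, if such a basis is chosen in each of $N$ factors, then the norm of
their product, in any order and bracketing, is within a factor $\alpha^N$ of
the weighted maximum norm in the product basis. Let $\alpha$ tend to $1$.
\end{proof}

\subsection{Degrees and the Harder--Narasimhan flag}
From now on, all adelic curves are proper. The \emph{degree} and the
\emph{slope} of a nonzero bundle are
\[
\hdeg(\ov E):=-\int_\Omega\ln\|\eta\|_\omega\,\nu(d\omega),\qquad
\hmu(\ov E):=\frac{\hdeg(\ov E)}{\dim E},
\]
where $\eta$ is any nonzero element of $\det E$. The zero bundle has degree
zero. The \emph{maximal slope} $\mumax(\ov E)$ is the supremum of the slopes of
the nonzero subspaces, and $\ov E$ is \emph{semistable} if
$\mumax(\ov E)=\hmu(\ov E)$. The following facts are, in order,
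\cite[Propositions 4.3.13, 4.3.19, 4.3.18 and 4.3.37--4.3.38]{cm}.

\begin{proposition}\label{prop:basic}
Let $\ov E$ and $\ov F$ be nonzero bundles.
\begin{enumerate}
\item For every subspace $E'\subseteq E$, one has
$\hdeg(\ov E)=\hdeg(\ov{E'})+\hdeg(\ov{E/E'})$.
\item One has $\hmu(\ov E\otimes\ov F)=\hmu(\ov E)+\hmu(\ov F)$.
\item If there is a linear injection $E\to F$ of operator norm at most one at
every place, then $\hmu(\ov E)\le\mumax(\ov F)$.
\item There is a unique flag $0=H_0\subsetneq\dots\subsetneq H_\ell=E$ whose
quotients $\ov{H_i/H_{i-1}}$ are semistable with slopes $\mu_1>\dots>\mu_\ell$.
It satisfies $\mu_1=\mumax(\ov E)$.
\end{enumerate}
\end{proposition}

The flag in (4) is the \emph{Harder--Narasimhan flag}. We shall apply the next
lemma to three different flags.

\begin{lemma}\label{lem:flag}
Let $0=X_0\subsetneq\dots\subsetneq X_p=X$ be a flag in a bundle $\ov X$. Every
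subspace $U\subseteq X$ satisfies
\[
\hdeg(\ov U)\le\sum_{k=1}^p
\bigl(\dim(U\cap X_k)-\dim(U\cap X_{k-1})\bigr)\,\mumax(\ov{X_k/X_{k-1}}).
\]
\end{lemma}

\begin{proof}
The injection $(U\cap X_k)/(U\cap X_{k-1})\to X_k/X_{k-1}$ has norm at most one
at every place. Bound the degree of its source by
Proposition~\ref{prop:basic}(3), and sum over $k$ using
Proposition~\ref{prop:basic}(1).
\end{proof}

\section{A variance bound for tensor powers}\label{sec:variance}

\begin{definition}
Let $\ov X$ be a nonzero bundle with Harder--Narasimhan flag
$(H_i)_{i=0}^\ell$ and slopes $\mu_1>\dots>\mu_\ell$. Define its
\emph{variance} by
\[
\Var(\ov X):=\sum_{i=1}^\ell\frac{\dim(H_i/H_{i-1})}{\dim X}
\bigl(\mu_i-\hmu(\ov X)\bigr)^2.
\]
\end{definition}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:variance}
For every nonzero bundle $\ov W$, there is a constant $c(\ov W)\ge0$ such that
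$\Var(\ov W^{\otimes d})\le c(\ov W)^2\,d$ for all $d\ge1$.
\end{proposition}

We obtain it by comparing the Harder--Narasimhan flag with a complete flag.

\begin{lemma}\label{lem:complete}
Let $(X_k)_{k=0}^n$ be a complete flag in a bundle $\ov X$ of rank $n\ge1$. Put
$y_k:=\hdeg(\ov{X_k/X_{k-1}})$ and $\mu:=\hmu(\ov X)$. Then
\[
\Var(\ov X)\le\frac1n\sum_{k=1}^n(y_k-\mu)^2.
\]
\end{lemma}

\begin{proof}
Let $J_i$ be the set of $k\in\{1,\dots,n\}$ such that
$H_i\cap X_k\not\subseteq X_{k-1}$. These sets increase with $i$, and $J_i$ has
$\dim H_i$ elements. Put $z_k:=\mu_i$ for $k\in J_i\setminus J_{i-1}$. Then
$\sum_k(z_k-\mu)^2=n\Var(\ov X)$ and $\sum_{k\in J_i}z_k=\hdeg(\ov{H_i})$.
Lemma~\ref{lem:flag}, applied to $U=H_i$, gives
\[
D_i:=\sum_{k\in J_i}(y_k-z_k)\ge0.
\]
We have $D_0=0$, and $D_\ell=0$ by additivity of the degree. Summation by parts
yields
\[
\sum_{k=1}^n(z_k-\mu)(y_k-z_k)=\sum_{i=1}^\ell(\mu_i-\mu)(D_i-D_{i-1})
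=\sum_{i=1}^{\ell-1}(\mu_i-\mu_{i+1})D_i\ge0.
\]
Squaring $y_k-\mu=(z_k-\mu)+(y_k-z_k)$ and summing over $k$, we conclude that
$\sum_k(y_k-\mu)^2\ge\sum_k(z_k-\mu)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Choose a complete flag $(W_i)_{i=0}^n$ of $W$. Let $\ov{L_i}$ be its successive
quotients and $x_i$ their degrees. The mean of the $x_i$ is $\hmu(\ov W)$.
Define $c(\ov W)\ge0$ by
\[
c(\ov W)^2:=\frac1n\sum_{i=1}^n\bigl(x_i-\hmu(\ov W)\bigr)^2.
\]
We claim that $\ov W^{\otimes d}$ has a complete flag whose quotients have the
degrees
\[
x_{i_1}+\dots+x_{i_d},\qquad(i_1,\dots,i_d)\in\{1,\dots,n\}^d.
\]
Indeed, for $d\ge2$ the flag $(W_i\otimes W^{\otimes(d-1)})_i$ has quotients
$\ov{L_i}\otimes\ov W^{\otimes(d-1)}$, by Lemma~\ref{lem:exact}. Refine it by
the flag of $\ov W^{\otimes(d-1)}$ given by induction. Tensoring with
$\ov{L_i}$ adds $x_i$ to the degree of each quotient, which proves the claim.

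For a uniformly chosen multi-index, $x_{i_1}+\dots+x_{i_d}$ is a sum of $d$
independent random variables. It has mean $d\,\hmu(\ov W)$ and variance
$d\,c(\ov W)^2$. Now apply Lemma~\ref{lem:complete}.
\end{proof}

\section{Partial traces and the geometric slope inequality}\label{sec:moment}

Since $K$ is countable and of characteristic zero, it embeds in $\CC$. Fix an
embedding, which need not correspond to a place of $S$, and write
$X_\CC:=X\otimes_K\CC$.

\subsection{The Harder--Narasimhan operator}
For an operator $A$ on a complex Hermitian space of dimension $n\ge1$, put
$\tau(A):=\tr(A)/n$. This normalized trace satisfies $\tau(\Id)=1$ and
$\tau(A\otimes B)=\tau(A)\tau(B)$. The self-adjoint operators form a Euclidean
space with
\[
\langle A,B\rangle:=\tau(AB),\qquad\|A\|_2:=\tau(A^2)^{1/2}.
\]
For a nonzero subspace $U$, let $P_U$ be the orthogonal projection onto $U$,
and define
\[
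T_U:=\frac{n}{\dim U}\,P_U-\Id.
\]
Then $\tau(T_U)=0$, and every self-adjoint $A$ satisfies
\begin{equation}\label{eq:pairing}
\langle T_U,A\rangle=\frac{\tr(P_UA)}{\dim U}-\tau(A).
\end{equation}
When $U$ is a $K$-subspace, this notation refers to $U_\CC$.

\begin{lemma}\label{lem:operator}
Let $\ov X$ be a nonzero bundle, and give $X_\CC$ any Hermitian inner product.
There is a self-adjoint operator $\Phi$ on $X_\CC$ such that
$\|\Phi\|_2^2=\Var(\ov X)$ and, for every nonzero $K$-subspace $U\subseteq X$,
\[
\hmu(\ov U)-\hmu(\ov X)\le\langle T_U,\Phi\rangle.
\]
\end{lemma}

\begin{proof}
Let $(H_i)_{i=0}^\ell$ be the Harder--Narasimhan flag, with slopes $\mu_i$.
Define
\[
\Psi:=\mu_\ell\Id+\sum_{i=1}^{\ell-1}(\mu_i-\mu_{i+1})P_{H_i},\qquad
\Phi:=\Psi-\hmu(\ov X)\Id.
\]
The operator $\Psi$ is multiplication by $\mu_i$ on the orthogonal complement
of $(H_{i-1})_\CC$ in $(H_i)_\CC$. Hence $\tau(\Psi)=\hmu(\ov X)$ and
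$\|\Phi\|_2^2=\Var(\ov X)$.

If $(u_a)$ is an orthonormal basis of $U_\CC$ extending one of
$(U\cap H_i)_\CC$, then
\[
\tr(P_UP_{H_i})=\sum_a\|P_{H_i}u_a\|^2\ge\dim(U\cap H_i).
\]
Lemma~\ref{lem:flag} for the flag $(H_i)$, followed by summation by parts,
therefore gives
\[
\hdeg(\ov U)\le\mu_\ell\dim U+\sum_{i=1}^{\ell-1}(\mu_i-\mu_{i+1})
\dim(U\cap H_i)\le\tr(P_U\Psi).
\]
Divide by $\dim U$ and use \eqref{eq:pairing}, noting that
$\langle T_U,\Psi\rangle=\langle T_U,\Phi\rangle$.
\end{proof}

\subsection{The second-moment estimate}
Let $\ov E$ and $\ov F$ be nonzero bundles, and put
$\ov W:=\ov E\otimes\ov F$. Choose Hermitian inner products on $E_\CC$ and
$F_\CC$, and give all tensor products the induced ones. The normalized
\emph{partial traces} of an operator $T=\sum_aA_a\otimes B_a$ on $W_\CC$ are
\[
T^E:=\sum_a\tau(B_a)A_a,\qquad T^F:=\sum_a\tau(A_a)B_a.
\]
They are self-adjoint and traceless whenever $T$ is. For a nonzero subspace $V$
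of $W$ or of $W_\CC$, define
\[
m(V):=\bigl(\|T_V^E\|_2^2+\|T_V^F\|_2^2\bigr)^{1/2}.
\]
Up to normalization, this is the norm of the moment map on the Grassmannian.

\begin{proposition}\label{prop:moment}
For every choice of the two inner products and every nonzero $K$-subspace
$V\subseteq W$,
\[
\hmu(\ov V)-\hmu(\ov W)\le c(\ov W)\,m(V).
\]
\end{proposition}

\begin{proof}
Put $\delta:=\hmu(\ov V)-\hmu(\ov W)$ and $T:=T_V$. Let $d\ge2$ and
$\ov X:=\ov E^{\otimes d}\otimes\ov F^{\otimes d}\simeq\ov W^{\otimes d}$. For
$(i,j)\in\{1,\dots,d\}^2$, let $V_{ij}\subseteq X$ be the tensor product of
$V$, placed in the $i$-th copy of $E$ and the $j$-th copy of $F$, with the
whole of the other $2d-2$ factors. By Lemma~\ref{lem:exact}, $\ov{V_{ij}}$ is
isometric to $\ov V\otimes\ov W^{\otimes(d-1)}$. Hence
\[
\hmu(\ov{V_{ij}})-\hmu(\ov X)=\delta.
\]

The operator $T_{ij}:=T_{V_{ij}}$ acts as $T$ on the two selected factors and
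as the identity on the others. Consequently
\[
\langle T_{ij},T_{i'j'}\rangle=
\begin{cases}
\|T\|_2^2,&i=i',\ j=j',\\
\|T^E\|_2^2,&i=i',\ j\ne j',\\
\|T^F\|_2^2,&i\ne i',\ j=j',\\
0,&i\ne i',\ j\ne j'.
\end{cases}
\]
To check the second case, write $T=\sum_aA_a\otimes B_a$. The inner product is
then $\sum_{a,b}\tau(A_aA_b)\tau(B_a)\tau(B_b)=\tau((T^E)^2)$. The third case
is symmetric, and in the fourth the inner product is $\tau(T)^2=0$. Adding all
the terms gives
\begin{equation}\label{eq:hoeffding}
\Bigl\|\sum_{i,j}T_{ij}\Bigr\|_2^2=d^2\|T\|_2^2+d^2(d-1)\,m(V)^2.
\end{equation}

Let $\Phi$ be the operator that Lemma~\ref{lem:operator} attaches to $\ov X$.
By Proposition~\ref{prop:variance}, $\|\Phi\|_2\le c(\ov W)\sqrt d$. Apply the
lemma to each of the $d^2$ subspaces $V_{ij}$, and then use the
Cauchy--Schwarz inequality:
\[
d^2\delta\le\Bigl\langle\sum_{i,j}T_{ij},\Phi\Bigr\rangle
\le\bigl(d^2\|T\|_2^2+d^3m(V)^2\bigr)^{1/2}\,c(\ov W)\sqrt d.
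\]
Thus $\delta\le c(\ov W)\bigl(\|T\|_2^2/d+m(V)^2\bigr)^{1/2}$. Let $d$ tend to
infinity.
\end{proof}

\subsection{Geometrically semistable subspaces}
Let $V\subseteq W$ have dimension $s\ge1$, and let $\eta$ be a generator of the
line $\det V\subseteq\bigwedge^sW$. The algebraic group
$G:=\SL(E)\times\SL(F)$ acts on $\bigwedge^sW$. We call $V$
\emph{geometrically semistable} if the Zariski closure of $G(\CC)\eta$ does not
contain zero.

\begin{theorem}\label{thm:geometric}
If $V\subseteq E\otimes F$ is geometrically semistable, then
\[
\hmu(\ov V)\le\hmu(\ov E)+\hmu(\ov F).
\]
\end{theorem}

\begin{proof}
Fix inner products on $E_\CC$ and $F_\CC$, and compute $m$ with respect to
them. For $g\in G(\CC)$, apply Proposition~\ref{prop:moment} to their pullbacks
by $g$. Since $c(\ov W)$ does not depend on the inner products, we obtain
\begin{equation}\label{eq:orbit}
\hmu(\ov V)-\hmu(\ov W)\le c(\ov W)\,m(gV_\CC).
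\end{equation}

Let $\eta_0$ be a vector of least norm in the Euclidean closure of
$G(\CC)\eta$. It is nonzero by hypothesis. The Pl\"ucker embedding is closed,
so $\eta_0$ generates $\det V_0$ for a complex subspace $V_0$ that is a limit
of subspaces $gV_\CC$. The function $m$ is continuous on the Grassmannian. By
\eqref{eq:orbit}, it therefore suffices to prove that $m(V_0)=0$.

Put $A:=T_{V_0}^E$. This operator is self-adjoint and traceless, so
$e^{tA}\in\SL(E_\CC)$ for real $t$. The Gram determinant of the image of an
orthonormal basis of $V_0$ gives
\[
\|(e^{tA},\Id)\cdot\eta_0\|^2
=\|\eta_0\|^2\bigl(1+2t\tr(P_{V_0}(A\otimes\Id))+O(t^2)\bigr).
\]
The closure of the orbit is stable under $G(\CC)$, so minimality forces the
linear term to vanish. By \eqref{eq:pairing},
\[
0=\frac1s\tr(P_{V_0}(A\otimes\Id))=\langle T_{V_0},A\otimes\Id\rangle
=\|A\|_2^2.
\]
Thus $T_{V_0}^E=0$. The same argument gives $T_{V_0}^F=0$.
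\end{proof}

\section{From the geometric inequality to the main theorem}\label{sec:general}

We use the Hilbert--Mumford criterion in the rational form due to Kempf
\cite[Theorem 4.2 and Corollary 4.3]{kempf}.

\begin{theorem}\label{thm:kempf}
Let $G$ be a connected reductive group over a perfect field $k$, and let $\eta$
be a vector in a finite-dimensional representation of $G$ over $k$. Suppose
that, over an algebraically closed extension of $k$, zero lies in the Zariski
closure of the orbit of $\eta$. Then there is a homomorphism
$\lambda:\mathbb G_m\to G$, defined over $k$, such that
$\lim_{z\to0}\lambda(z)\eta=0$. In other words, all the weights of $\lambda$
occurring in $\eta$ are positive.
\end{theorem}

\subsection{Adjoining a trivially valued place}
Let $S'$ be obtained from $S$ by adjoining to $\Omega$ one point $o$ of measure
one, carrying the trivial absolute value. It is again a proper adelic curve
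with field $K$, and $K_o=K$. A bundle on $S$, together with any ultrametric
norm at $o$, is a bundle on $S'$.

Let $\ov X$ be a bundle on $S$ with a basis $(w_k)$, and assign real weights
$\gamma_1\le\dots\le\gamma_n$ to the basis vectors. For $t\ge0$, let $\ov X_t$
be the bundle on $S'$ defined by
\[
\Bigl\|\sum_k\lambda_kw_k\Bigr\|_o:=\max_k|\lambda_k|_o\,e^{-t\gamma_k}.
\]
A subspace $U\subseteq X$ of dimension $p$ has an echelon basis
$u_l\in w_{k_l}+\sum_{k>k_l}Kw_k$, with $k_1<\dots<k_p$. Put
$\wt(U):=\sum_l\gamma_{k_l}$. We claim that the induced bundle $\ov U_t$
satisfies
\begin{equation}\label{eq:twist}
\hdeg(\ov U_t)=\hdeg(\ov U)+t\wt(U).
\end{equation}
Indeed, $\prod_l\|u_l\|_o=e^{-t\wt(U)}$. For any other basis $(x_l)$ of $U$,
the minor on the coordinates $k_1,\dots,k_p$ is nonzero. After reordering, each
$x_l$ therefore has a nonzero $k_l$-th coordinate, so that
$\prod_l\|x_l\|_o\ge e^{-t\wt(U)}$. Thus every nonzero element of $\det U$ has
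norm $e^{-t\wt(U)}$ at $o$, which proves \eqref{eq:twist}.

\begin{lemma}\label{lem:deform}
Let $\ov E$ and $\ov F$ be bundles on $S$, and let $V\subseteq E\otimes F$ be a
nonzero subspace that is not geometrically semistable. There are bundles
$\ov E_t$ and $\ov F_t$ on $S'$, for $t\ge0$, with underlying spaces $E$ and
$F$ and with the following properties.
\begin{enumerate}
\item One has $\hmu(\ov E_t)=\hmu(\ov E)$ and $\hmu(\ov F_t)=\hmu(\ov F)$.
\item The induced bundle $\ov V_t\subseteq\ov E_t\otimes\ov F_t$ satisfies
$\hmu(\ov V_t)\ge\hmu(\ov V)$.
\item The function $M(t):=\mumax(\ov E_t)+\mumax(\ov F_t)$ is continuous, tends
to $+\infty$ with $t$, and satisfies $M(0)=\mumax(\ov E)+\mumax(\ov F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:kempf} to $G=\SL(E)\times\SL(F)$ and a generator $\eta$
of $\det V$. The resulting $\lambda$ is diagonal in some $K$-bases $(e_i)$ of
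$E$ and $(f_j)$ of $F$, with weights $a_i$ and $b_j$ such that
$\sum_ia_i=\sum_jb_j=0$. Use these weighted bases to define $\ov E_t$ and
$\ov F_t$. Then (1) follows from \eqref{eq:twist}.

At the place $o$, formula \eqref{eq:alpha} holds with $\alpha=1$. Hence
$\ov E_t\otimes\ov F_t$ is the bundle attached to the basis $(e_i\otimes f_j)$
with weights $a_i+b_j$. The Pl\"ucker coordinate of $\eta$ at the echelon
indices of $V$ is nonzero, and its weight under $\lambda$ is $\wt(V)$.
Therefore $\wt(V)>0$, and \eqref{eq:twist} gives (2).

Again by \eqref{eq:twist},
\[
\mumax(\ov E_t)=\sup_{0\ne U\subseteq E}
\Bigl(\hmu(\ov U)+t\,\frac{\wt(U)}{\dim U}\Bigr).
\]
This function of $t$ equals $\mumax(\ov E)$ at $t=0$, and is Lipschitz with
constant $\max_i|a_i|$. The analogous statements hold for $F$. Finally,
$\wt(V)>0$ implies that $a_i+b_j>0$ for some pair $(i,j)$, and
\[
M(t)\ge\hdeg(\ov{Ke_i})+\hdeg(\ov{Kf_j})+t(a_i+b_j).
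\]
This proves (3).
\end{proof}

\subsection{Induction on the ranks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tensor product of the first terms of the two Harder--Narasimhan flags has
slope $\mumax(\ov E)+\mumax(\ov F)$. For \eqref{eq:main}, it remains to prove
\begin{equation}\label{eq:upper}
\mumax(\ov E\otimes\ov F)\le\mumax(\ov E)+\mumax(\ov F).
\end{equation}
We argue by induction on $\dim E+\dim F$, for all proper adelic curves with
field $K$ at once. The assertion is clear for two lines. Fix a larger rank sum,
and assume \eqref{eq:upper} for all smaller ones.

\emph{First case: one factor is not semistable.} By symmetry, let it be
$\ov E$. The quotients $\ov{Q_i}$ of its Harder--Narasimhan flag $(H_i)$ then
have smaller rank than $E$. By Lemma~\ref{lem:exact}, the flag $(H_i\otimes F)$
has quotients $\ov{Q_i}\otimes\ov F$. Lemma~\ref{lem:flag} and the induction
hypothesis give
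\[
\mumax(\ov E\otimes\ov F)\le\max_i\mumax(\ov{Q_i}\otimes\ov F)
\le\max_i\hmu(\ov{Q_i})+\mumax(\ov F),
\]
which is \eqref{eq:upper}. For the given rank sum, this case is now settled on
every proper adelic curve with field $K$, and in particular on $S'$.

\emph{Second case: both factors are semistable.} Suppose that a nonzero
subspace $V\subseteq E\otimes F$ satisfies
$\hmu(\ov V)>\hmu(\ov E)+\hmu(\ov F)$. By Theorem~\ref{thm:geometric}, $V$ is
not geometrically semistable, so Lemma~\ref{lem:deform} applies. Here
$M(0)=\hmu(\ov E)+\hmu(\ov F)$, and the intermediate value theorem provides
$t>0$ such that
\[
\hmu(\ov E)+\hmu(\ov F)<M(t)<\hmu(\ov V).
\]
By the first inequality and Lemma~\ref{lem:deform}(1), one of $\ov E_t$ and
$\ov F_t$ is not semistable. Lemma~\ref{lem:deform}(2) and the first case,
applied on $S'$, then give
\[
\hmu(\ov V)\le\hmu(\ov V_t)\le\mumax(\ov E_t\otimes\ov F_t)\le M(t)
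<\hmu(\ov V).
\]
This contradiction completes the induction and proves \eqref{eq:main}.

Repeated use of \eqref{eq:main} gives
$\mumax(\bigotimes_j\ov{E_j})=\sum_j\mumax(\ov{E_j})$ for every nonempty finite
family of nonzero bundles. If all the factors are semistable, the right-hand
side equals $\hmu(\bigotimes_j\ov{E_j})$ by Proposition~\ref{prop:basic}(2).
The tensor product is then semistable.
\end{proof}

\end{document}
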